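\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Wavenumber Selection by the Self-Generated Vortex and the Threshold of
the Spiral Core Instability in Rayleigh-B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The spiral core instability is treated analytically in the Swift-Hohenberg
equation coupled to a self-consistent large-scale flow. When the flow is weakly
damped, the vortex of an $n$-armed spiral selects a core wavenumber of its own.
The coupling $g_m$, the Prandtl parameter $\sigma$ and $n$ enter it only through
$\gamma=g_mn^2/\sigma$. We prove for the full model that, beyond an explicit
value $\gamma_c$, a slowly modulated spiral cannot keep its core in the Eckhaus
band for longer than a time independent of the cell size. For the limiting phase
equations $\gamma_c$ is shown to be sharp. Near onset it corresponds to the
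supercriticality $\epsilon_c=27\sigma^2/(4g_m^2n^4)$. For damping of arbitrary
strength we obtain a finite upper bound on the threshold.
\end{abstract}
\maketitle

Rotating spirals are the building blocks of the chaotic state found in wide
layers of convecting fluid~\cite{sdc}. Far enough above onset, the core of a
spiral stops following the slow rotation of the arms and oscillates
rapidly~\cite{exper}. Aranson, Assenheimer, Steinberg and Tsimring~\cite{aast}
reproduced this instability in simulations of the Swift-Hohenberg (SH) model with
a large-scale flow. They attributed it to the vortex generated by the spiral,
which carries the local wavenumber out of the stable band. Their supporting
argument, and its later development by Tsimring~\cite{tsim}, replaces this vortex
by a point vortex of prescribed circulation. It therefore gives no threshold in
terms of the parameters of the model. The phase theories of spiral
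rotation~\cite{crosstu,li,plapp} deal with the region outside the core, and
Ref.~\cite{li} lists the core instability as an open problem. More recently,
Vitral {\em et al.}~\cite{vitral} calculated the azimuthal flow of a rotating
spiral of given wavenumber, including the undamped case. To our knowledge, no
threshold has been derived with the flow and the wavenumber determined together.

This Letter gives such a derivation. The key observation is that a weakly damped
spiral vortex is not a point vortex. Its angular velocity falls off as $1/r$,
just as the curvature of the rolls does, and so it shifts the wavenumber by a
finite amount throughout a wide core. Two torque balances fix the shift without
any knowledge of the spiral tip. We first use them to prove that a spiral made of
Eckhaus-stable rolls cannot persist above a critical coupling. This holds for the
full equations and for any number of arms, and it does not require small
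supercriticality. We then show that in the limiting phase equations such a spiral
exists all the way up to the critical coupling. Finally we evaluate the threshold
in closed form.

We use the model~\cite{green} studied in Ref.~\cite{aast}, with the vorticity
equation written in terms of the velocity~\cite{sign}:
\begin{align}
\psi_t+{\bf u}\cdot\nabla\psi&=\epsilon\psi-g\psi^3
 +3(1-g)(\nabla\psi)^2\nabla^2\psi-(1+\nabla^2)^2\psi, \label{sh}\\
{\bf u}_t-\sigma(\nabla^2-c^2){\bf u}&=-\nabla\Pi-g_m\nabla^2\psi\,\nabla\psi,
 \qquad \nabla\cdot{\bf u}=0. \label{flow}
\end{align}
The order parameter $\psi$ is advected by the flow ${\bf u}$, whose pressure is
$\Pi$. The supercriticality is $\epsilon$, the constant $g$ sets the form of the
nonlinearity, and $\sigma>0$ plays the role of the Prandtl number. Friction at the
plates screens the flow over the length $1/c$. The coupling $g_m$ will appear in
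the combination
\begin{equation}
\gamma=g_mn^2/\sigma ,
\end{equation}
where $n\neq0$ is the topological charge of the spiral.

The results are expressed through properties of straight rolls. Let
$\Psi(\Phi;q)$ be a smooth family of steady, nonconstant, $2\pi$-periodic roll
profiles, with the wavenumber $q>0$ in a compact interval $I$. Angular brackets
denote the average over $\Phi$, and primes denote $d/dq$. Each roll is a critical
point, at fixed $q$, of
\begin{equation}
E=\left\langle \tfrac12(\Psi+q^2\Psi_{\Phi\Phi})^2-\tfrac{\epsilon}{2}\Psi^2
 +\tfrac g4\Psi^4+\tfrac{1-g}{4}q^4\Psi_\Phi^4\right\rangle .
\end{equation}
Along the family, therefore,
\begin{equation}
E'=2q\langle(\Psi+q^2\Psi_{\Phi\Phi})\Psi_{\Phi\Phi}\rangle
 +(1-g)q^3\langle\Psi_\Phi^4\rangle . \label{Eprime}
\end{equation}
We define
\begin{equation}
m=\langle\Psi_\Phi^2\rangle,\qquad p=qm,\qquad D=P'=\frac{E''}{m},\qquad
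Z=-\frac{E'+2(1-g)q^3\langle\Psi_\Phi^4\rangle}{m}. \label{defs}
\end{equation}
Here $D$ and $-Z/q$ are the longitudinal and transverse phase diffusivities in the
absence of flow~\cite{cn}. The Eckhaus band $[q_-,q_+]$ is the interval on which
$D\ge0$, with $D>0$ in its interior. The zero $q_f$ of $Z$ is the wavenumber
selected by a target~\cite{pm}.

We must also say what counts as a spiral. Consider a solution of
Eqs.~(\ref{sh}) and (\ref{flow}) that is smooth in the disk $r\le r_2$. We call it
an $(M,\delta)$-spiral on the annulus $r_1\le r\le r_2$ if it has there the form
\begin{equation}
\psi=\Psi(\Phi;q)+\rho(r,\theta,t),\qquad \Phi=\phi(r,t)+n\theta,\qquad
q=\phi_r\in I, \label{form}
\end{equation}
with smooth $\phi$ and with
\begin{equation}
\begin{aligned}
&|{\bf u}|,\ \ r|u_r|,\ \ r|\phi_t|,\ \ r^2|q_t|,\ \ r|\partial_r^jq|\ \le M
 &&(j=1,2,3),\\
&r|\rho_t|,\ \ |\partial_r^i\partial_\theta^j\rho|\ \le\delta &&(i+j\le3).
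\end{aligned}\label{bounds}
\end{equation}
These are the usual orders of magnitude for a slowly modulated pattern, whose
curvature corrections $\rho$ are of order $1/r$. The flow need not be small,
steady or axisymmetric. The structure of the tip, $r<r_1$, and of the pattern
beyond $r_2$ is arbitrary.

{\em Theorem 1. Fix $\epsilon$, $g$, $n$, $I$, $M$ and $d>0$. There are positive
constants $\delta$, $r_0$, $C$ and $\ell>1$, independent of $g_m$, $\sigma$, $c$
and the cell size, with the following property. Suppose that
\begin{equation}
|Z-\gamma p|\ge d\,(1+|\gamma|)\ \text{ on } I,\qquad
r_1\ge r_0,\qquad r_2=\ell r_1,\qquad c^2r_2^2\le1+|\gamma| . \label{hyp}
\end{equation}
Then no solution of Eqs.~(\ref{sh}) and (\ref{flow}) remains an
$(M,\delta)$-spiral on $r_1\le r\le r_2$ for a time longer than
$t_*=C(1+1/\sigma)r_2^2$. In particular, no such spiral rotates rigidly.}

For small $c$, the wavenumber of a persistent spiral must thus approach a root
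$q_*$ of
\begin{equation}
Z(q_*)=\gamma\,p(q_*). \label{select}
\end{equation}
This selection law reduces to that of Pomeau and Manneville~\cite{pm} when
$\gamma=0$. It has no root in the Eckhaus band once $\gamma$ exceeds
\begin{equation}
\gamma_c=\max_{q_-\le q\le q_+}\frac{Z(q)}{p(q)} . \label{gc}
\end{equation}
Indeed, take $I=[q_-,q_+]$ and any positive $\gamma_1>\gamma_c$. The first
condition in (\ref{hyp}) holds for all $\gamma\ge\gamma_1$ with
$d=(\gamma_1-\gamma_c)(1+\gamma_1)^{-1}\min p$. Choosing $r_1=r_0$, we find that
the theorem applies whenever
\begin{equation}
\gamma\ge\max(\gamma_1,\ Kc^2),\qquad K=(\ell r_0)^2. \label{region}
\end{equation}
In this region of parameters, within every time interval longer than $t_*$, the
core either leaves the Eckhaus band or ceases to be a slowly modulated spiral. The
radius $r_2$ and the time $t_*$ do not depend on the size $R$ of the spiral, while
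the period of the overall rotation grows in proportion to $R$~\cite{crosstu,li}.
For $c\to0$ the region (\ref{region}) reaches down to $\gamma_c$, because
$\gamma_1$ can be taken arbitrarily close to it. For any other $c$ it bounds the
threshold from above by a multiple of $1+c^2$.

The proof starts from the two torque balances. Put $\eta=\delta+1/r_1\le1$. The
constants in $O(\cdot)$ depend only on $\epsilon$, $g$, $n$, $I$ and $M$. An
overbar denotes the average over $\theta$, which equals $\langle\cdot\rangle$ on
functions of $\Phi$ because $n\ne0$. Incompressibility gives $\overline{u_r}=0$.
Let $\omega=\overline{u_\theta}/r$ be the mean angular velocity of the fluid. The
pressure is single valued, and
$\overline{\psi_\theta\nabla^2\psi}=r^{-1}(r\overline{\psi_r\psi_\theta})_r$.
The azimuthal component of Eq.~(\ref{flow}) therefore gives
\begin{equation}
r^3\omega_t=\sigma(r^3\omega_r)_r-\sigma c^2r^3\omega
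 -g_m\left(r\,\overline{\psi_r\psi_\theta}\right)_r,\qquad
\overline{\psi_r\psi_\theta}=np(q)+O(\eta). \label{bal1}
\end{equation}
The first relation is exact, and the second follows from (\ref{form}) and
(\ref{bounds}). The arms thus exert on the fluid inside a circle a torque
proportional to its radius. When viscosity alone balances this torque,
$\omega\propto1/r$~\cite{force}.

For the second balance we multiply Eq.~(\ref{sh}) by $\psi_\theta$ and average.
The terms $\epsilon\psi-g\psi^3$ drop out. With $w=(1+\nabla^2)\psi$, Green's
identity and $\overline{ww_\theta}=0$ turn the fourth-order term into a radial
divergence. In the remaining term we use
$3(\nabla\psi)^2\nabla^2\psi=(\psi_r^3)_r+3\psi_r^3/r+O(r^{-2})$ and
$\overline{\psi_{r\theta}\psi_r^3}=0$. The result is
\begin{align}
\overline{\psi_\theta(\psi_t+{\bf u}\cdot\nabla\psi)}
 &=\frac{(rT)_r}{r}+\frac{2(1-g)}{r}\,\overline{\psi_\theta\psi_r^3}+O(r^{-2}),
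 \label{torque}\\
T&=\overline{w\psi_{r\theta}-\psi_\theta w_r+(1-g)\psi_\theta\psi_r^3}.\nonumber
\end{align}
Substituting (\ref{form}) gives
$\overline{\psi_\theta\psi_r^3}=nq^3\langle\Psi_\Phi^4\rangle+O(\eta)$. After one
integration by parts in $\Phi$, comparison with (\ref{Eprime}) gives
$T=nE'(q)+O(\eta)$.

Since ${\bf u}\cdot\nabla\Phi=qu_r+nu_\theta/r=O(1/r)$, the left side of
(\ref{torque}) equals
\[
nm\,\phi_t+n\,\overline{\Psi_\Phi^2\,{\bf u}\cdot\nabla\Phi}+O(\eta/r).
\]
The nonaxisymmetric part of the flow is eliminated by incompressibility. Let
$H(\Phi;q)$ be the periodic, zero-mean solution of $H_\Phi=\Psi_\Phi^2-m$. Then
\[
\Psi_\Phi^2\,{\bf u}\cdot\nabla\Phi
 =m\,{\bf u}\cdot\nabla\Phi+\nabla\cdot({\bf u}H)-H_qu_rq_r .
\]
The average of this expression is $nm\omega+(\overline{u_rH})_r+O(r^{-2})$, and
$\overline{u_rH}=O(\eta)$. We now divide (\ref{torque}) by $nm(q)$. Because
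$q_r=O(1/r)$, an error of the form $[O(\eta)]_r$ keeps this form up to terms
$O(\eta/r)$. Hence
\begin{equation}
\phi_t+n\omega=\big[P(q)+O(\eta)\big]_r-\frac{Z(q)+O(\eta)}{r}. \label{bal2}
\end{equation}

Next we combine the balances so that $\omega$ cancels. Let $y(r)$ be smooth and
supported in $[r_1,r_2]$, with $\int r^3y\,dr=0$. Then
\[
h=-r^3y_r+c^2\int_0^rs^3y(s)\,ds
\]
is also supported in $[r_1,r_2]$, and $h_r=-(r^3y_r)_r+c^2r^3y$. Define
\begin{equation}
J(t)=\int\Big(hq+\frac n\sigma\,r^3y\,\omega\Big)dr .
\end{equation}
We use $\int hq_t\,dr=-\int h_r\phi_t\,dr$, insert (\ref{bal1}) and (\ref{bal2}),
and integrate by parts. The two terms $\pm n\int h_r\omega\,dr$ cancel, leaving
\begin{equation}
\frac{dJ}{dt}=\int\Big\{h_{rr}\,[P+O(\eta)]+\frac{h_r}{r}\,[Z+O(\eta)]
 +\gamma\,ry_r\,[p+O(\eta)]\Big\}dr. \label{dJ}
\end{equation}

Take $y=\chi(x)/r$ with $x=\ln(r/r_1)$, and let $\ell=e^{L+2}$. The function
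$\chi$ rises smoothly from 0 to 1 on $[0,1]$, equals 1 on $[1,L+1]$, and returns
to 0 on $[L+1,L+2]$. On the last interval we subtract a multiple of a bump of
fixed shape, chosen so that $\int\chi e^{3x}dx=0$. This is the required condition
on $y$. Both integrals that determine the multiple are of order $e^{3L}$, so
$\chi$ and its derivatives are bounded independently of $L$. With dots for $d/dx$,
\[
r^2y_r=\dot\chi-\chi,\qquad h_r=\chi-\ddot\chi+c^2r^2\chi,\qquad
rh_{rr}=\dot\chi-\dddot\chi+c^2r^2(2\chi+\dot\chi).
\]
The last condition in (\ref{hyp}) gives $\int_0^{L+2}c^2r^2dx\le1+|\gamma|$.
The friction terms and the two end intervals therefore contribute to (\ref{dJ}) at
most a fixed multiple of $1+|\gamma|$. It follows that
\begin{equation}
\left|\frac{dJ}{dt}-\int_1^{L+1}(Z-\gamma p)\,dx\right|
 \le(1+|\gamma|)\,\big[C_0+C_1\eta(L+2)\big],
\end{equation}
where $C_0$ and $C_1$ do not depend on $L$, $\gamma$, $\sigma$ or $c$.

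The function $Z-\gamma p$ has one sign on $I$, and its integral is at least
$Ld(1+|\gamma|)$ in magnitude. Choose $L=(C_0+2)/d$. Then choose $\delta$ and
$r_0$ so that $C_1\eta(L+2)\le1$. The derivative $dJ/dt$ now has a fixed sign, and
$|dJ/dt|\ge1+|\gamma|$. On the other hand, $h=O(r+c^2r^3)$ and $|\omega|\le M/r$
imply $|J|\le\frac12C(1+|\gamma|)(1+1/\sigma)r_2^2$ for a suitable $C$. These two
bounds are compatible only for a time $t_*$, which proves Theorem~1.

We turn to couplings below $\gamma_c$. For $c\to0$ the core has a radius of order
$1/c$, and on that scale the tip shrinks to a point. Dropping the $O(\eta)$ terms
in (\ref{bal1}) and (\ref{bal2}) leaves, on $0<r<\infty$,
\begin{equation}
\phi_t+n\omega=P(q)_r-\frac{Z(q)}{r},\qquad
\frac{r^3\omega_t}{\sigma}=(r^3\omega_r)_r-c^2r^3\omega
 -\frac\gamma n\,[rp(q)]_r . \label{red}
\end{equation}
These are equations of Cross-Newell type~\cite{cn} in which the viscosity and
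inertia of the flow are kept. The proof above applies to them with $\eta=0$ and
with $r_1$ as small as we please. Hence they have no rigidly rotating solution with
$q$ in the Eckhaus band when $\gamma>\gamma_c$. For the converse we assume
\begin{equation}
q_-<q_f<q_+,\qquad Z'<0\ \text{ on }[q_-,q_+],\qquad
p'\ge0\ \text{ on }[q_-,q_f]. \label{mono}
\end{equation}
These conditions are verified below for small $\epsilon$. They imply that
$\gamma_c=Z(q_-)/p(q_-)$, and that for $0<\gamma<\gamma_c$ Eq.~(\ref{select}) has
exactly one root in the band, with $q_-<q_*<q_f$.

{\em Theorem 2. Assume (\ref{mono}), $c>0$ and $0<\gamma<\gamma_c$.
(a) Equations (\ref{red}) have a steady solution with $q_*\le q(r)\le q_f$ for all
$r$. As $r\to0$ it satisfies $q=q_*+O(cr)$ and $r\omega\to-g_mnp(q_*)/\sigma$. As
$r\to\infty$ it satisfies $q\to q_f$ and $r\omega\to0$.
(b) Consider linear perturbations $\kappa(r)e^{\lambda t}$ of $q$ and
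$v(r)e^{\lambda t}$ of $\omega$, with $\kappa$ and $rv$ bounded. There is no
nonzero perturbation with real $\lambda\ge0$. If the inertia term is omitted
($\sigma\to\infty$ at fixed $\gamma$), there is none with
${\rm Re}\,\lambda\ge0$.}

To prove (a), now let $x=\ln(cr)$, and put $U=-nr\omega$ and
$F=c^2r^{-1}\int_0^rs^2U\,ds$. A steady state of (\ref{red}) is obtained from any
solution of
\begin{equation}
D\dot q=Z-U,\qquad \dot U=U-\gamma p+F,\qquad \dot F=-F+e^{2x}U. \label{ode}
\end{equation}
We use a shooting argument. Set $U_*=Z(q_*)=\gamma p(q_*)$, and start at some
$x_0$ from $(q,U,F)=(q_*,a,0)$ with $0<a<U_*$. The orbit enters the region
$q>q_*$, $U>0$. While it stays there, $F>0$ and $q<q_f$, so that $D$ is bounded
away from zero and the orbit can be continued.

The orbit can leave through $U=0$ or through $q=q_*$. It cannot reach the corner,
where $\dot q>0$. Both exits are transversal. If $U=\dot U=0$, then
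$\ddot U=-\gamma p'Z/D-F<0$. If $q=q_*$ and $\dot q=0$, then $D\ddot q=-F<0$. In
either case the orbit would have been outside the region just before. The values
of $a$ that lead to the two exits thus form disjoint open sets.

Neither set is empty. For $a$ near 0 we have $\dot U\approx-U_*$ and $\dot q>0$ at
$x_0$, so the exit is through $U=0$. For $a=U_*$ we have $\dot q=\ddot q=0$ and
$D\dddot q=-e^{2x_0}U_*<0$ at $x_0$. By continuity, the exit is through $q=q_*$ for
$a$ slightly below $U_*$. Since $(0,U_*)$ is connected, some orbit never leaves.

On this orbit the first equation in (\ref{ode}) bounds the integrals of $U$ over
unit intervals. It follows that $U\le U_f\equiv\gamma p(q_f)$, since otherwise the
second equation would make $U$ grow exponentially. The third equation then gives
$F\le U_fe^{2x}/3$. These bounds do not involve $x_0$. Letting $x_0\to-\infty$
along a subsequence, we obtain a solution for all $x$ with
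\[
q_*\le q\le q_f,\qquad 0\le U\le U_f,\qquad 0\le F\le U_fe^{2x}/3 .
\]

It remains to find the limits. The second equation bounds the integrals of $F$
over unit intervals, and $e^xF$ is nondecreasing, so $F$ is bounded. The third
equation then shows that $U$ is integrable at $+\infty$, and the first shows the
same for $Z(q)\ge0$. Both functions have bounded derivatives, so $U\to0$ and
$q\to q_f$. For the other end we write
\begin{equation}
U(x)=\int_x^\infty e^{x-x'}(\gamma p-F)\,dx'\ \ge\ U_*-C_2e^x . \label{Uint}
\end{equation}
The bounded quantity $Y=P(q)-P(q_*)\ge0$ therefore obeys
$\dot Y\le-bY+C_2e^x$, with $b=\min(-Z'/D)>0$ on $[q_*,q_f]$. Integration from
$-\infty$ gives $Y=O(e^x)$. Then (\ref{Uint}) gives $U\to U_*$, and (a) is proved.

For (b), put $\mu=c^2+\lambda/\sigma$, or $\mu=c^2$ if inertia is omitted. In both
cases considered, $\mu$ is real and positive. Let $\Lambda=-n\int_0^rs^3v\,ds$, so
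that $\Lambda/r^3$ is bounded. The linearized flow equation can be integrated once.
The constant of integration vanishes, since it would give $v\propto r^{-2}$ at the
origin. We obtain
\begin{align*}
\mu\Lambda-r^3(\Lambda_r/r^3)_r&=\gamma rp'\kappa,\\
\lambda\kappa&=(D\kappa)_{rr}-(Z'\kappa/r)_r+(\mu\Lambda-\gamma rp'\kappa)/r^3 .
\end{align*}
Kato's inequality~\cite{kato} states that
$|f|_{rr}\ge{\rm Re}\,(f^*f_{rr}/|f|)$ in the sense of distributions. Applied to
$\Lambda$, it gives $\mu|\Lambda|-\gamma rp'|\kappa|\le r^3(|\Lambda|_r/r^3)_r$,
because $p'\ge0$. Applied to $D\kappa$, it then gives
\[
0\le{\rm Re}\,\lambda\ |\kappa|\le
 \Big[(D|\kappa|)_r-\frac{Z'|\kappa|}{r}+\frac{|\Lambda|_r}{r^3}\Big]_r .
\]
We integrate this against $r\zeta(x)\,dr$, where $\zeta\ge0$ has compact support:
\begin{equation}
0\le\int\Big\{\big[(\zeta+\dot\zeta)Z'+(\dot\zeta+\ddot\zeta)D\big]|\kappa|
 +(\ddot\zeta-2\dot\zeta-3\zeta)\frac{|\Lambda|}{r^3}\Big\}dx .
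\end{equation}
Since $\kappa$ and $\Lambda/r^3$ are bounded, the inequality extends by
approximation to $\zeta={\rm sech}(\alpha x)$. For $0<\alpha<1$ this function
satisfies $|\dot\zeta|,|\ddot\zeta|\le\alpha\zeta$. For small $\alpha$ the
coefficients of $|\kappa|$ and $|\Lambda|$ are then strictly negative. Hence
$\kappa=\Lambda=0$, which proves Theorem~2.

The threshold can be evaluated explicitly near onset. Let $g\le1$,
$e=\epsilon-(1-q^2)^2$ and $\beta=g+(1-g)q^4$. The standard bifurcation expansion
of the rolls, $\Psi=(4e/3\beta)^{1/2}\cos\Phi+O(e^{3/2})$, yields
\[
E=-\frac{e^2}{6\beta}+O(e^3),\qquad p=\frac{2qe}{3\beta}+O(e^2),\qquad
Z=2q(1-q^2)-\frac{3(1-g)q^3e}{\beta}+O(e^2),
\]
with remainders that are smooth in $e$ and $q$. The expression for $Z$ agrees with
Ref.~\cite{li}. In terms of $Q=(1-q^2)/\sqrt\epsilon$ one has
$D=4(1-3Q^2)/(1-Q^2)+O(\sqrt\epsilon)$, so the band ends at
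$Q=\pm1/\sqrt3+O(\sqrt\epsilon)$. On the band $Z'=-4+o(1)$, and
$q_f=1+O(\epsilon)$. Where $Z\ge0$ we have $e'=4q(1-q^2)\ge[6(1-g)+o(1)]e$, and
hence $p'\ge\frac23[1+2(1-g)+o(1)]e>0$. Conditions (\ref{mono}) therefore hold for
small $\epsilon$.

To leading order the selection law (\ref{select}) becomes
$Q_*/(1-Q_*^2)=\gamma\sqrt\epsilon/3$. Setting $Q_*=1/\sqrt3$ we arrive at
\begin{equation}
\gamma_c=\frac{3\sqrt3}{2\sqrt\epsilon}\,\big[1+O(\sqrt\epsilon)\big],
\qquad\text{or}\qquad
\epsilon_c\simeq\frac{27\,\sigma^2}{4\,g_m^2\,n^4}. \label{onset}
\end{equation}
The limit $c\to0$ is taken first here. At this order the threshold does not depend
on $g$, and a two-armed spiral reaches it at one sixteenth of the supercriticality
needed by a one-armed spiral. For finite $\epsilon$, Eq.~(\ref{gc}) requires only
the one-dimensional roll profiles. If these are approximated by their first
harmonic, the threshold curve for $g=1$ is
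\begin{equation}
\epsilon=\frac{s^2(6-7s)}{2-3s},\qquad \gamma_c=\frac{3(2-3s)}{4s(1-s)},\qquad
s=1-q_-^2 ,
\end{equation}
which gives, for example, $\gamma_c\approx1.5$ at $\epsilon=1.25$.

The simulations of Ref.~\cite{aast} used $c^2=1$ and $2$, and found a threshold
near $\gamma=19$ for $c^2=1$ and $\epsilon\approx1.2$. At such damping the
screening length is no larger than the tip. Theorem~1 still applies, through
(\ref{region}), but we have not computed $K$, and $\gamma_c$ is not a prediction for
those runs. A quantitative test of Eq.~(\ref{select}) requires $1/c$ to span many
rolls.

Several further points are not settled by the theorems. Theorem~2 concerns the
limiting equations, and we have not constructed a tip that matches its solution.
It also covers only perturbations that keep the form (\ref{form}). Oscillatory
skew-varicose or cross-roll modes~\cite{weli} can narrow the stable band. In that
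case Theorem~1 applies to the narrower band and gives a threshold no higher than
$\gamma_c$. Finally, we prove that the breakdown of the core recurs, but not that
it is periodic. If phase slips hold $q$ near $q_-$, Eqs.~(\ref{red}) suggest a
local frequency $\phi_t\approx(\gamma-\gamma_c)p(q_-)/r$ for $1\ll r\ll1/c$. This
estimate is heuristic. Its sign corresponds to unwinding, in agreement with the
counter-rotation of the core reported in Ref.~\cite{tsim}.

In summary, the self-generated vortex of a spiral selects the core wavenumber
according to Eq.~(\ref{select}) when the large-scale flow is weakly damped. In the
full SH model, a slowly modulated spiral of Eckhaus-stable rolls then cannot
persist for $g_mn^2/\sigma>\gamma_c$, whatever happens at its tip or at the side
wall. The same conclusion holds at any damping once the coupling is large enough.
In the limiting phase equations, under conditions (\ref{mono}), such a spiral
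exists for all $0<\gamma<\gamma_c$, so the threshold (\ref{gc}) is exact there. The
mechanism proposed in Refs.~\cite{aast,tsim} with a prescribed vortex is thereby
derived from the self-consistent equations, with no adjustable constant in the
threshold.

\begin{thebibliography}{99}
\bibitem{sdc} S. W. Morris, E. Bodenschatz, D. S. Cannell, and G. Ahlers,
Phys. Rev. Lett. {\bf 71}, 2026 (1993); M. Assenheimer and V. Steinberg,
Phys. Rev. Lett. {\bf 70}, 3888 (1993).
\bibitem{exper} M. Assenheimer, Ph.D. thesis, Weizmann Institute of Science, 1994;
B. B. Plapp and E. Bodenschatz, Phys. Scr. {\bf T67}, 111 (1996).
\bibitem{aast} I. Aranson, M. Assenheimer, V. Steinberg, and L. S. Tsimring,
arXiv:patt-sol/9608003.
\bibitem{tsim} L. S. Tsimring, arXiv:patt-sol/9704006.
\bibitem{crosstu} M. C. Cross and Y. Tu, Phys. Rev. Lett. {\bf 75}, 834 (1995).
\bibitem{li} X.-J. Li, H. Xi, and J. D. Gunton, arXiv:patt-sol/9608010.
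\bibitem{plapp} B. B. Plapp, D. A. Egolf, E. Bodenschatz, and W. Pesch,
Phys. Rev. Lett. {\bf 81}, 5334 (1998).
\bibitem{vitral} E. Vitral, S. Mukherjee, P. H. Leo, J. Vi\~nals, M. R. Paul, and
Z.-F. Huang, Phys. Rev. Fluids {\bf 5}, 093501 (2020).
\bibitem{green} H. S. Greenside and M. C. Cross, Phys. Rev. A {\bf 31}, 2492 (1985).
\bibitem{sign} The sign of the force is that of Refs.~\cite{li,vitral}. With
$g_m>0$ the vortex dilates the rolls, as described in Ref.~\cite{tsim}. The
vorticity equation as printed in Ref.~\cite{aast} corresponds to $g_m\to-g_m$, for
which the rolls are compressed. Theorem~1 covers both signs. For negative $\gamma$
the maximum in Eq.~(\ref{gc}) is replaced by the minimum, which equals $-\gamma_c$
to leading order near onset.
\bibitem{cn} M. C. Cross and A. C. Newell, Physica D {\bf 10}, 299 (1984).
\bibitem{pm} Y. Pomeau and P. Manneville, J. Phys. (Paris) {\bf 42}, 1067 (1981).
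\bibitem{force} The corresponding mean azimuthal force is $-g_mnp/r^2$. It is
contained in the Cross-Newell forcing~\cite{cn,crosstu} and is present even for a
spiral at rest. It is distinct from the $1/r$ force studied in Ref.~\cite{vitral},
which is proportional to the rotation frequency.
\bibitem{kato} T. Kato, Israel J. Math. {\bf 13}, 135 (1972).
\bibitem{weli} J. A. Weliwita, A. M. Rucklidge, and S. M. Tobias, Phys. Rev. E
{\bf 84}, 036201 (2011).
\end{thebibliography}
\end{document}
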